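\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\floatname{algorithm}{Policy}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\abv}{\textnormal{above}}
\newcommand{\blw}{\textnormal{below}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\OGP}{\textnormal{\textsf{OGP}}}
\newcommand{\OPT}{\textnormal{\textsf{OPT}}}
\newcommand{\ALG}{\textnormal{\textsf{ALG}}}
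\newcommand{\SEGB}{\textnormal{\textsf{SEGB}}}

\title{A Short Proof of Optimal Exploration\\ under Invariable Bayesian Safety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahar, Ben-Porat, Leyton-Brown and Tennenholtz study a bandit model in which the
expected reward of each round must be non-negative given everything the learner
knows. Their main theorem states that if the a priori inferior arms are
stochastically ordered, then it is optimal to explore them in decreasing order of
expected value. We prove this theorem, at full strength, by one elementary
induction on the number of unexplored arms. The proof attaches a Lagrange
multiplier to the safety constraint of each state, and shows that the multiplier
of a state can be taken to be the expected multiplier of the next state.
\end{abstract}

\section{Introduction}\label{sec:intro}
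A system that learns by recommending actions makes its users pay for its
exploration. One way to protect them is to promise each user, in expectation, at
least the reward of a default action. Bahar, Ben-Porat, Leyton-Brown and
Tennenholtz~\cite{bblt20} call this promise \emph{invariable Bayesian safety}, and
study it in a Multi-armed Bandit (MAB) model with static rewards. Under this
constraint, an arm that looks worse than the default can only be tried in a lottery
with an arm that looks better. Whenever the lottery draws the better arm, that arm
may turn out to be bad, and is then of no further use. The choice of lotteries
therefore determines how much will ever be learned.

Bahar et al.\ cast this choice as a Goal Markov Decision Process (GMDP) with
exponentially many states and a continuum of actions. Their main result is that
under a stochastic dominance assumption, a greedy policy called $\OGP$ is optimal.
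The policy takes a few lines to state, but the proof of its optimality fills
several appendices. In this paper, we give a proof of about one page.

\subsection{Our Contribution}
The proof in~\cite{bblt20} has three stages. The first reduces the problem to
stationary policies that mix at most two arms. The second is the \emph{Equivalence
Lemma}: all of the resulting policies explore every arm with the same probability.
It is proved by a two-dimensional induction with four base cases, two of which need
inductions of their own. The third stage is another two-dimensional induction, which
compares two policies by expanding their decision trees and regrouping the terminal
states.

Our proof uses none of these stages. We show that each state has a non-negative
\emph{price} for safety, such that the value of drawing an arm, plus the price times
the mean of that arm, never exceeds the value of $\OGP$ (Lemma~\ref{lem:price}).
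Averaging this inequality disposes of all safe lotteries at once. The new step is
the construction of the prices: \emph{they obey the same recursion as the values}.
As a result, the inequality for a state follows in a few lines from the inequalities
for its two successors. The argument relies on no outside result.

We obtain optimality from every initial state, against all history-dependent
policies, and for every way of making the choices that $\OGP$ leaves open. This
covers Theorem~1 of~\cite{bblt20} as well as its state-by-state form, Theorem~2
there. The whole proof is in Subsections~\ref{subsec:gmdp}--\ref{subsec:lemma}. In
Section~\ref{sec:beyond}, we note that the same induction handles some priors that
are not stochastically ordered, and yields the Equivalence Lemma as a by-product.

\subsection{Related Work}
Safety in MABs has been imposed both on cumulative rewards~\cite{wu16} and on single
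rounds~\cite{amani19}. The static-reward model that we use comes from the literature
on incentivized exploration, which began with Kremer et al.~\cite{kremer14}. In
\emph{Fiduciary Bandits}~\cite{fiduciary}, Bahar et al.\ combine this model with a
per-round constraint, and solve the planning problem by a dynamic program that is
exponential in the number of arms.

The GMDP below, the policy $\OGP$ and the theorem itself are due to~\cite{bblt20}. A
later version of that work~\cite{bblt25} presents them in the language of
mechanism-informed individual rationality. It also builds on the two-arm reduction
and the Equivalence Lemma, and we know of no proof that takes a different route.

Another related line of work concerns the gladiator game of Kaminsky, Luks and
Nelson~\cite{kln84}, in which two teams fight a sequence of duels. Representing
strengths by exponential lifetimes shows that the order of the duels does not affect
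the winning probability; see Rinott et al.~\cite[Section~4]{rsy12}. If arms are
gladiators, absolute means are strengths and the drawn arm loses the duel, then this
is the Equivalence Lemma. That correspondence shortens the second stage of the
original proof, but leaves the other two in place. We do not use it.

Finally, certifying a solution by Lagrange multipliers and verifying a candidate
value function by backward induction are standard techniques (see,
e.g.,~\cite{altman99,puterman94}). What we add is the recursion that produces the
multipliers in this problem.

\section{Problem Statement}\label{sec:problem}
We recall the model of~\cite{bblt20}. There is a set $A=\{a_1,\dots,a_K\}$ of arms,
with independent, integrable rewards $X(a)$ and means $\mu(a)=\E[X(a)]$. Each reward
is drawn once, and is revealed the first time its arm is played. There is also a safe
arm $a_0$, with $X(a_0)=0$. A decision maker (DM) knows the distributions. In round
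$t$, after seeing the history $\mI_t$, she chooses a \emph{portfolio} $\bp^t$, that
is, a distribution over $A\cup\{a_0\}$. An arm is then drawn from $\bp^t$ and played.

\begin{definition}[Safety]
The portfolio $\bp^t$ is \emph{safe} if its expected reward
$r^t=\sum_{a}\bp^t(a)\E[X(a)\mid\mI_t]$ is non-negative.
\end{definition}

An algorithm $\ALG$ must play a safe portfolio in every round. Its utility per round
is $\mU_T(\ALG)=\frac1T\E[\sum_{t=1}^T r^t]$, and $\OPT_T$ is the supremum of this
quantity over all algorithms. For $s\subseteq A$, we abbreviate $s\setminus\{a\}$ to
$s-a$, and let\footnote{Arms with mean zero are excluded in~\cite{bblt20} for
simplicity. They need no separate treatment here, so we allow them and count them in
$\abv(s)$.}
\[
\abv(s)=\{a\in s:\mu(a)\ge 0\},\qquad \blw(s)=\{a\in s:\mu(a)<0\}.
\]

\begin{example}\label{ex:three}
Take three arms with rewards in $\{-1,1\}$ and means $\mu(a_1)=\frac12$,
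$\mu(a_2)=-\frac12$ and $\mu(a_3)=-\frac34$. In the first round, a lottery with $a_1$
can safely give $a_2$ probability $\frac12$, or give $a_3$ probability $\frac25$. If
the lottery draws $a_1$ and $X(a_1)=-1$, then neither $a_2$ nor $a_3$ can ever be
explored.
\end{example}

\paragraph{Stochastic Dominance}
A random variable $X$ \emph{dominates} $Y$ if $\Pr(X\ge x)\ge\Pr(Y\ge x)$ for all
real $x$.

\begin{assumption}\label{ass:order}
Of any two arms in $\blw(A)$, one has a reward that dominates the other's.
\end{assumption}

The direction of dominance can be read off the means: if $a,b\in\blw(A)$ and
$\mu(a)\le\mu(b)$, then $X(b)$ dominates $X(a)$. This is because dominance between
two different distributions forces a strict inequality between their means.

\section{Our Approach: A Price for the Safety Constraint}\label{sec:approach}
Once DM has seen a positive reward, she can mix its arm with each unexplored arm
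until that arm is drawn, and so she eventually finds the best arm. Over a long
horizon, the problem is thus how to explore until a positive reward appears. In this
section, we define the GMDP that captures this problem, state the theorem, and prove
it.

\subsection{The Auxiliary Goal Markov Decision Process}\label{subsec:gmdp}
The GMDP of~\cite{bblt20} has the following components.
\begin{itemize}
\item A state is a set $s\subseteq A$ of unexplored arms.
\item The actions at $s$ are the distributions $\bp$ over $s$ with
$\sum_{a\in s}\bp(a)\mu(a)\ge0$. The action $\bp$ leads to $s-a$ with probability
$\bp(a)$.
\item A state is \emph{terminal} if it has no action, i.e., if $\abv(s)=\emptyset$.
\item Only terminal states pay. The payoff at $s$ is $\max_{a\in A}X(a)$ if some arm
of $A\setminus s$ has a positive reward, and $0$ otherwise. We write $R(s)$ for its
expectation.
\end{itemize}
A \emph{policy} $\pi$ chooses each action as a function of the states and actions so
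far. We write $W(\pi,s)$ for the expected value of $R$ at the terminal state that
$\pi$ reaches from $s$, and $W^*(s)=\sup_\pi W(\pi,s)$.

The next observation is all that we need to know about the rewards.

\begin{observation}\label{obs:R}
Under Assumption~\ref{ass:order}, if $s$ is terminal and $a,b\in s$ satisfy
$\mu(a)\le\mu(b)$, then
\[
R(s)\le R(s-a)\le R(s-b).
\]
\end{observation}
\begin{proof}
For $u\subseteq A$, let $M(u)=\max(\{0\}\cup\{X(c):c\in u\})$, let $m(u)=\E[M(u)]$,
and let $n(u)=\prod_{c\in A\setminus u}\Pr(X(c)\le0)$. The payoff at a terminal state
$u$ is $M(A)$, unless no arm of $A\setminus u$ is positive, in which case it is
$0=M(A)-M(u)$. By independence,
\[
R(u)=m(A)-n(u)\,m(u).
\]
Both $n$ and $m$ are non-negative and non-decreasing under inclusion, which gives the
first inequality. Since $X(b)$ dominates $X(a)$, we have $n(s-b)\le n(s-a)$ and
$m(s-b)\le m(s-a)$, which gives the second.
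\end{proof}

\subsection{Optimal GMDP Policy}\label{subsec:policy}
For $a_i\in\abv(A)$ and $a_j\in\blw(A)$, let $\bp_{i,j}$ be the mixture of these two
arms whose expected reward is zero:
\begin{equation}\label{eq:pij}
\bp_{i,j}(a_i)=\frac{-\mu(a_j)}{\mu(a_i)-\mu(a_j)},\qquad
\bp_{i,j}(a_j)=\frac{\mu(a_i)}{\mu(a_i)-\mu(a_j)}.
\end{equation}
Policy~\ref{pol:ogp} plays such mixtures, always with a best remaining inferior arm.

\begin{algorithm}[ht]
\caption{$\OGP$~\cite{bblt20}, at a non-terminal state $s$}\label{pol:ogp}
\begin{algorithmic}[1]
\STATE choose any $a_i\in\abv(s)$.
\IF{$\blw(s)=\emptyset$}
\STATE play $a_i$ with probability $1$.
\ELSE
\STATE choose any $a_j$ of highest mean in $\blw(s)$, and play $\bp_{i,j}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Bahar et al.~\cite{bblt20}]\label{thm:main}
Under Assumption~\ref{ass:order}, $W(\OGP,s)=W^*(s)$ for every state $s\subseteq A$,
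however the choices in Policy~\ref{pol:ogp} are made.
\end{theorem}

Number the arms so that $\mu(a_1)\ge\dots\ge\mu(a_K)$. Let $V(s)$ be the value at $s$
of the version of $\OGP$ that always chooses the first (lowest-numbered) arms of
$\abv(s)$ and $\blw(s)$. Call an arm \emph{eligible} in $s$ if Policy~\ref{pol:ogp}
may choose it, that is, if it lies in $\abv(s)$ or has the highest mean in $\blw(s)$.
We use this term for terminal states too. An eligible arm stays eligible when another
arm is removed. The theorem rests on the following lemma, which we prove in
Subsection~\ref{subsec:lemma}.

\begin{lemma}[Price Lemma]\label{lem:price}
Under Assumption~\ref{ass:order}, every state $s$ has a price $\lambda(s)\ge0$, equal
to $0$ if $\blw(s)=\emptyset$, such that
\begin{equation}\label{eq:price}
V(s-a)+\lambda(s)\mu(a)\le V(s)\qquad\text{for every }a\in s,
\end{equation}
with equality whenever $a$ is eligible in $s$.
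\end{lemma}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:main}}}]
We show by induction on $|s|$ that $W(\pi,s)\le V(s)$ for every policy $\pi$, with
equality for every version of $\OGP$. If $s$ is terminal, both sides are $R(s)$.
Otherwise, let $\bp$ be the first action of $\pi$. The inductive hypothesis (applied
to the continuations of $\pi$), Inequality~\eqref{eq:price} and safety give, in turn,
\[
W(\pi,s)\;\le\;\sum_{a\in s}\bp(a)V(s-a)
\;\le\;V(s)-\lambda(s)\sum_{a\in s}\bp(a)\mu(a)\;\le\;V(s).
\]
If $\pi$ is a version of $\OGP$, all three steps are equalities: the first by
induction, the second because $\bp$ uses only eligible arms, and the third because
either $\bp$ has mean zero or $\lambda(s)=0$.
\end{proof}

\subsection{Proof of the Price Lemma}\label{subsec:lemma}
\begin{proof}[\textnormal{\textbf{Proof of Lemma~\ref{lem:price}}}]
We use induction on $|s|$.

\medskip\noindent\textbf{Case 1: $\blw(s)=\emptyset$.}
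From any subset of $s$, the process ends at $\emptyset$. Hence
$V(s-a)=V(s)=R(\emptyset)$ for every $a\in s$, and $\lambda(s)=0$ works.

\medskip\noindent\textbf{Case 2: $\blw(s)\neq\emptyset$ and $\abv(s)=\emptyset$.}
All subsets of $s$ are terminal, so $V=R$ on them. Set
\[
\lambda(s)=\max_{a\in s}\frac{R(s-a)-R(s)}{-\mu(a)}.
\]
Then~\eqref{eq:price} holds, with equality for the arms that attain the maximum. By
Observation~\ref{obs:R}, the numerators are non-negative and an eligible arm has the
largest one. It also has the smallest denominator. Thus $\lambda(s)\ge0$, and every
eligible arm attains the maximum.

\medskip\noindent\textbf{Case 3: $\blw(s)\neq\emptyset$ and $\abv(s)\neq\emptyset$.}
Let $a_i$ and $a_j$ be the first arms of $\abv(s)$ and $\blw(s)$, and put
$p=\bp_{i,j}(a_i)$ and $q=\bp_{i,j}(a_j)$. Then $V(s)=pV(s-a_i)+qV(s-a_j)$, and we
define the price by the same rule:
\[
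\lambda(s)=p\,\lambda(s-a_i)+q\,\lambda(s-a_j)\ge0.
\]
Consider first an arm $a\in s$ other than $a_i$ and $a_j$. In the state $s-a$, the
arms $a_i$ and $a_j$ are still first, so the same portfolio is played there. By the
inductive hypothesis,
\begin{align*}
V(s-a)+\lambda(s)\mu(a)
&=p\big[V(s-a_i-a)+\lambda(s-a_i)\mu(a)\big]\\
&\qquad+q\big[V(s-a_j-a)+\lambda(s-a_j)\mu(a)\big]\\
&\le pV(s-a_i)+qV(s-a_j)=V(s).
\end{align*}
If $a$ is eligible in $s$, then it is eligible in $s-a_i$ and in $s-a_j$, and equality
holds.

It remains to treat $a_i$ and $a_j$. Each is eligible after the other is removed, so
by induction
\begin{align*}
V(s-a_j)&=V(s-a_i-a_j)+\lambda(s-a_j)\mu(a_i),\\
V(s-a_i)&=V(s-a_i-a_j)+\lambda(s-a_i)\mu(a_j).
\end{align*}
Subtracting and using~\eqref{eq:pij},
\[
V(s-a_j)-V(s-a_i)=\mu(a_i)\lambda(s-a_j)-\mu(a_j)\lambda(s-a_i)
=\big(\mu(a_i)-\mu(a_j)\big)\lambda(s).
\]
In other words, the left-hand side of~\eqref{eq:price} is the same for $a=a_i$ and for
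$a=a_j$. Since $p\mu(a_i)+q\mu(a_j)=0$, the average of these two equal numbers with
weights $p$ and $q$ is $V(s)$. Both are therefore equal to $V(s)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. To see the prices at work, return
to Example~\ref{ex:three} and measure values and prices in units of $1/128$. The state
$\{a_2,a_3\}$ has value $96$ and price $16$, and the state $\{a_1,a_3\}$ has value
$105.2$ and price $2.4$. From $A$, the policy moves to each with probability
$\frac12$, so $V(A)=100.6$ and $\lambda(A)=9.2$. The left-hand side
of~\eqref{eq:price} is $96+4.6=100.6$ for $a_1$ and $105.2-4.6=100.6$ for $a_2$. For
the ineligible arm $a_3$, it is only $103.5-6.9=96.6$.

Bahar et al.\ turn $\OGP$ into a bandit algorithm, $\SEGB$. It follows $\OGP$ until it
sees a positive reward. It then explores the remaining arms, mixing each inferior one
with the best arm seen until it is drawn, and finally plays the best arm forever. If
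$\OGP$ terminates with no positive reward, it plays $a_0$ forever. For completeness,
Appendix~\ref{app:cor} derives their guarantee for $\SEGB$ from Lemma~\ref{lem:price}.

\begin{corollary}[\cite{bblt20}]\label{cor:bandit}
Under Assumption~\ref{ass:order},
$\lim_{T\to\infty}\mU_T(\SEGB)=\lim_{T\to\infty}\OPT_T=W^*(A)$.
\end{corollary}

\section{Beyond Stochastic Dominance}\label{sec:beyond}
Assumption~\ref{ass:order} entered the induction only in Case~2. In this section, we
record two statements that follow by changing that case; the proofs are in
Appendix~\ref{app:beyond}. For $a\in s\subseteq\blw(A)$, let
\[
f(s,a)=\frac{\E\big[\ind\{X(a)>0\}\max_{b\in s}X(b)\big]}{|\mu(a)|}.
\]
This is essentially the index that Bahar et al.~\cite{bblt20} consider for states with
a single arm of positive mean. When it ranks the arms consistently, it is optimal for
any number of such arms.

\begin{proposition}\label{prop:index}
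Suppose that $\blw(A)$ can be ordered so that the first arm of every non-empty
$s\subseteq\blw(A)$ maximizes $f(s,\cdot)$ over $s$. Then Policy~\ref{pol:ogp}, with
$a_j$ taken to be the first arm of $\blw(s)$ in this order, is optimal from every
state.
\end{proposition}

For instance, suppose that the only positive value of the inferior arms is a common
prize $H$, while their losses have arbitrary distributions. Such rewards need not be
stochastically ordered. However, $f(s,a)=H\Pr(X(a)=H)/|\mu(a)|$ does not depend on
$s$, so exploring in decreasing order of this index is optimal.

The second statement is the Equivalence Lemma, which holds for arbitrary priors.

\begin{proposition}[\cite{bblt20,kln84}]\label{prop:equiv}
Consider the policies that play a portfolio of the form $\bp_{i,j}$ at every
non-terminal state that contains an arm of $\blw(A)$. From any given state, they all
reach $\emptyset$ with the same probability.
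\end{proposition}

\section{Conclusion and Open Problems}
The optimality of $\OGP$ comes from two facts. At a terminal state, the best inferior
arm offers the largest gain per unit of expected loss. At any other state, removing a
third arm does not change the pair that $\OGP$ mixes, and so prices can be averaged
along with values.

The second fact is what confines the argument to a fixed order of the arms. For
general priors, the arm that maximizes $f(s,\cdot)$ may change when another arm leaves
$s$. We do not know whether an optimal policy can then be computed in polynomial time.
Our argument also leaves open the question, raised in~\cite{bblt20}, of exact
optimality for a finite horizon.

\appendix

\section{Proof of Corollary~\ref{cor:bandit}}\label{app:cor}
\begin{proof}[\textnormal{\textbf{Proof of Corollary~\ref{cor:bandit}}}]
We bound the utility of $\SEGB$ from below and that of every algorithm from above.

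\medskip\noindent\textbf{Step 1.}
Couple the first phase of $\SEGB$ with a complete run of $\OGP$, drawn independently
of the rewards. Then $\SEGB$ sees a positive reward exactly when this run explores an
arm with a positive reward, and in that case it almost surely finds the best arm in
finitely many rounds. Hence, almost surely, $r^t$ is eventually equal to the payoff of
the run. As $r^t\ge0$, Fatou's lemma gives
$\liminf_T\mU_T(\SEGB)\ge W(\OGP,A)=W^*(A)$.

\medskip\noindent\textbf{Step 2.}
Let $v(s)$ be the value of $\OGP$ at the initial state of the instance whose whole arm
set is $s$, with $v(\emptyset)=0$. In that instance, conditioning on whether $X(a)$ is
positive shows that the value of the state $s-a$ is
\[
v(s,a)=\E\big[\ind\{X(a)>0\}M(s)\big]+\Pr(X(a)\le0)\,v(s-a),
\]
where $M$ is as in the proof of Observation~\ref{obs:R}. Lemma~\ref{lem:price},
applied to that instance, gives $\lambda_s\ge0$ with $v(s,a)\le v(s)-\lambda_s\mu(a)$
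for all $a\in s$.

Fix any algorithm $\ALG$, and let $s_t$ be the set of arms unexplored at the start of
round $t$. Let $\Phi_t=\E[M(A)\mid\mI_t]$ if a positive reward has been seen by then,
and $\Phi_t=v(s_t)$ otherwise. We claim that $\E[\Phi_{t+1}\mid\mI_t]\le\Phi_t$. In
the first case, this is the tower property. In the second, drawing $a\in s_t$ gives
$\Phi_{t+1}$ the conditional expectation $v(s_t,a)$, and any other draw leaves $\Phi$
unchanged. Therefore
\[
\E[\Phi_{t+1}\mid\mI_t]\le\Phi_t-\lambda_{s_t}\sum_{a\in s_t}\bp^t(a)\mu(a)\le\Phi_t,
\]
where the sum is non-negative because $\bp^t$ is safe and no explored arm is positive.
It follows that $\E[\Phi_t]\le v(A)=W^*(A)$ for all $t$.

Finally, $\Phi_t$ is non-negative and is at least every reward seen so far. With
$C=\max_{a\in A}|\mu(a)|$, we thus have $r^t\le\Phi_t+C\sum_{a\in s_t}\bp^t(a)$. An
unexplored arm is drawn in at most $K$ rounds, so $\mU_T(\ALG)\le W^*(A)+CK/T$.
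Together with Step~1, this proves the corollary.
\end{proof}

\section{Proofs of Statements from Section~\ref{sec:beyond}}\label{app:beyond}
Cases~1 and~3 of Lemma~\ref{lem:price} hold for any terminal reward $R$ and any fixed
numbering of the arms. They use only two properties of eligibility: the first arms of
$\abv(s)$ and $\blw(s)$ are eligible, and an eligible arm stays eligible when another
arm is removed. Case~2 requires that its maximum be non-negative and attained by every
eligible arm. Under these conditions, the proof of Theorem~\ref{thm:main} shows that
$V=W^*$, and that a policy has value $V$ if it plays $\bp_{i,j}$ with eligible $a_i$
and $a_j$ at every state of Case~3. (From a state of Case~1, all policies have the
value $R(\emptyset)$.)

\begin{proof}[\textnormal{\textbf{Proof of Proposition~\ref{prop:index}}}]
Number $\blw(A)$ in the given order, and let the eligible arms of $s$ be those of
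$\abv(s)$ together with the first arm of $\blw(s)$. For a terminal $s$, the payoffs at
$s-a$ and at $s$ differ only if $X(a)>0$ and no arm of $A\setminus s$ is positive, and
then they differ by $\max_{b\in s}X(b)$. The ratio in Case~2 is therefore
$n(s)f(s,a)$, with $n$ as in the proof of Observation~\ref{obs:R}. It is non-negative,
and the first arm of $s$ maximizes it.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Proposition~\ref{prop:equiv}}}]
Replace $R(s)$ by $\ind\{s=\emptyset\}$, so that the value of a policy is its
probability of reaching $\emptyset$, and let all arms be eligible. In Case~2, either
$|s|=1$ and the only ratio is positive, or $|s|\ge2$ and all the ratios are zero. In
both cases, every arm attains the maximum.
\end{proof}

\end{document}
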